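\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{{\mathbb{S}^{d-1}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}[1]{\|#1\|}
\newcommand{\proj}[1]{\mathrm{P}_{#1}}
\newcommand{\PE}{\mathrm{P}_E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Rates and Time Scales for the Concentration of\\ Mean-Field Transformers at Low Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

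\begin{document}
\maketitle

\begin{abstract}
At large inverse temperature $\beta$, the tokens of a deep self-attention model first concentrate at a projection of their initial distribution. Alcalde, Bungert, Riedl, and Roith bounded the Wasserstein error at time $t$ by a multiple of $\sqrt{\log(\beta+1)/\beta}\,e^{Ct}+e^{-ct}$. We determine the optimal form of this estimate in $\beta$ and in $t$. The prefactor improves to $1/\beta$ for positive Lipschitz densities, to $\beta^{-(1+\alpha)/2}$ for $\alpha$-H\"older ones, and to $o(\beta^{-1/2})$ for continuous ones, and each of these rates is sharp. We need no symmetry of the weights, and a version of the bound holds for singular initial measures. This yields the joint limit of many tokens and low temperature with no relation between the two. Finally, the factor $e^{Ct}$ cannot be avoided. In every dimension we construct weights and a smooth positive density for which the tokens leave the projected distribution at a time of order $\log\beta$ and then converge to the top eigenspace of the value matrix. This proves a conjecture of the same authors in a case where the two limiting subspaces are orthogonal.
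\end{abstract}

\section{Introduction}

Self-attention is the part of a transformer through which tokens interact. A now standard way to study its effect in deep networks is to treat depth as time \cite{SABP,GLPR}. With one head, weights shared between layers, and layer normalization, tokens $x_1,\dots,x_n$ on the sphere $\Sp$, $d\ge2$, obey
\begin{equation}\label{eq:particles}
\dot x_i=\proj{x_i}\Bigg(\frac{\sum_j e^{\beta\ip{x_i}{Bx_j}}\,Vx_j}{\sum_j e^{\beta\ip{x_i}{Bx_j}}}\Bigg),
\qquad \proj{x}=\Id-xx^\top .
\end{equation}
The matrix $B=Q^\top K$ combines queries and keys, $V$ is the value matrix, and $\beta$ is the inverse temperature.

\paragraph{Mathematical setting.}
The empirical measure of \eqref{eq:particles} is a particular solution of
\begin{equation}\label{eq:mf}
\partial_t\rho^\beta_t+\dv\big(\rho_t^\beta\,v_\beta[\rho_t^\beta]\big)=0,\qquad
v_\beta[\mu](x)=\proj{x}\Bigg(\frac{\int e^{\beta\ip{x}{By}}\,Vy\de\mu(y)}{\int e^{\beta\ip{x}{By}}\de\mu(y)}\Bigg),
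\end{equation}
which we consider for any probability measure $\rho_0^\beta=\rho_0$ on $\Sp$. The velocity is smooth in $x$ and Lipschitz in $\mu$ for the distance $W_1$. By the classical theory \cite{Dob,GLPR}, there is thus a unique global solution, it depends continuously on $\rho_0$, and $\rho_t^\beta=(\Phi^\beta_t)_\sharp\rho_0$ for the flow $\Phi_t^\beta$ of $v_\beta[\rho_t^\beta]$. All Wasserstein distances refer to the Euclidean norm.

As $\beta\to\infty$, a token at $x$ attends only to the point $y^*(x)=B^\top x/\N{B^\top x}$. This leads to the zero-temperature equation of Bruno, Pasqualotto, and Agazzi \cite{BPA},
\begin{equation}\label{eq:zero}
\partial_t\rho_t+\dv(\rho_t v_\infty)=0,\qquad v_\infty(x)=\proj{x}Vy^*(x),
\end{equation}
whose flow we call $\Phi_t$. Let $E$ be the top eigenspace of $VB^\top$, let $\PE$ be the spectral projection onto it, and put $\Pi(x)=\PE x/\N{\PE x}$. Alcalde, Bungert, Riedl, and Roith \cite[Theorem 1]{ABRR} proved
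\begin{equation}\label{eq:old}
W_2(\rho_t^\beta,\Pi_\sharp\rho_0)\le 2\sqrt{\tfrac{\log(\beta+1)}{\beta}}\big(e^{C_1t}-e^{C_0t}\big)+\sqrt{2\mathcal V_p(\rho_0)}\,e^{-p\gamma t/\sigma_{\max}(B)} .
\end{equation}
They assume that $B$ is invertible, that $VB^\top$ is symmetric with spectral gap $\gamma$, that $\rho_0$ has a continuous positive density, and that $\mathcal V_p(\rho_0)=\int(\N{x-\PE x}/\N{\PE x})^{2p}\de\rho_0$ is finite for some $p\in(0,1]$. Their bound is informative up to times of order $\log\beta$. On the basis of simulations, they conjectured that the tokens can afterwards converge to an eigenspace of $V$.

\paragraph{Main contributions.}
We find the best possible dependence of \eqref{eq:old} on the temperature and, up to the constant in the exponent, the best possible growth in time.
\begin{itemize}[itemsep=0pt]
\item The rates $1/\beta$, $\beta^{-(1+\alpha)/2}$, and $o(\beta^{-1/2})$ for Lipschitz, H\"older, and continuous densities, without symmetry of $VB^\top$ and without the condition on $\mathcal V_p$ (Theorem~\ref{thm:main}).
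\item A bound for singular data with dimension-free constants, and convergence of \eqref{eq:particles} to \eqref{eq:zero} when $n$ and $\beta$ diverge at arbitrary relative speed (Corollary~\ref{cor:finite}).
\item Matching lower bounds for all these rates in $\beta$ (Theorem~\ref{thm:lower}).
\item Optimality of the time scale $\log\beta$, and a proof that the conjectured terminal phase occurs (Theorem~\ref{thm:escape}).
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:main} states the results and Section~\ref{sec:related} compares them with earlier work. Section~\ref{sec:proofs} derives Theorem~\ref{thm:main} from estimates that are proved in Appendix~\ref{app:upper}, and Section~\ref{sec:conclusion} lists what remains open. Appendices~\ref{app:lower} and~\ref{app:escape} prove Theorems~\ref{thm:lower} and~\ref{thm:escape}.

\section{Main results}\label{sec:main}

We write $\varsigma$ for the uniform probability measure on $\Sp$, $\mathcal B_r(z)=\{y\in\Sp:\N{y-z}\le r\}$ for caps, and $\sigma_{\min},\sigma_{\max}$ for extreme singular values.

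\begin{assumption}\label{as:weights}
The matrix $B$ is invertible. The matrix $A=VB^\top$ has a real semisimple eigenvalue $\lambda_1$, with eigenspace $E$ and spectral projection $\PE$, and all its other eigenvalues have smaller real part.
\end{assumption}

We then fix $\kappa\ge1$ and $\gamma>0$ such that $\N{e^{s(A-\lambda_1\Id)}-\PE}\le\kappa e^{-\gamma s}$ for $s\geq0$. For symmetric $A$ one can take $\kappa=1$ and the spectral gap.

\begin{assumption}\label{as:kernel}
$\rho_0(\Sp\cap\ker\PE)=0$.
\end{assumption}

\begin{assumption}\label{as:density}
$\rho_0=f_0\varsigma$, where $\log f_0$ is bounded.
\end{assumption}

The initial datum enters the estimate through
\begin{align*}
D_t^2&=\int\min\Big\{1,\ \kappa^2e^{-2\gamma t/\sigma_{\max}(B)}\frac{\N{x-\PE x}^2}{\N{\PE x}^2}\Big\}\de\rho_0(x),\\
h_\beta(\rho_0)&=\inf_{r>0}\Big\{r+\Big(\frac1\beta\log\frac1{\inf_z\rho_0(\mathcal B_r(z))}\Big)^{1/2}\Big\},
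\end{align*}
and, under Assumption~\ref{as:density}, through $\omega(r)=\sup_{\N{x-y}\le r}|\log f_0(x)-\log f_0(y)|$.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:weights} and~\ref{as:kernel}, the estimate
\[
W_2(\rho_t^\beta,\Pi_\sharp\rho_0)\le\Delta_\beta\,(e^{Ct}-1)+2D_t\qquad\text{for all }t\ge0
\]
holds in each of the following two cases.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\beta>0$ and $\Delta_\beta=h_\beta(\rho_0)$. Here $C$ depends only on $\sigma_{\min}(B)$, $\sigma_{\max}(B)$, and $\sigma_{\max}(V)$.
\item Assumption~\ref{as:density} holds, $\beta\ge1$, and
\[
\Delta_\beta=\frac{\omega(\beta^{-1/2})}{\sqrt\beta}+\frac1\beta .
\]
Here $C$ depends in addition on $d$ and on an upper bound for $\Omega=\log(\sup f_0/\inf f_0)$.
\end{enumerate}
\end{theorem}

Case (a) includes empirical measures, and its proof has the following consequence.

\begin{corollary}\label{cor:finite}
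Let $B$ be invertible, let $\rho_0$ have full support, and let $\rho_0^n$ be empirical measures that converge weakly to $\rho_0$. For any sequence $\beta_n\to\infty$, the empirical measures $\rho_t^{\beta_n,n}$ of \eqref{eq:particles} satisfy $\sup_{t\le T}W_2(\rho_t^{\beta_n,n},\rho_t)\to0$ for every $T<\infty$.
\end{corollary}

\paragraph{Discussion of the assumptions.}
Assumption~\ref{as:weights} allows every symmetric $VB^\top$, and also an open set of non-symmetric ones. Assumption~\ref{as:kernel} says only that $\Pi_\sharp\rho_0$ is defined. It implies $D_t\to0$ by dominated convergence, which confirms that the condition on $\mathcal V_p$ can be dropped, as suspected in \cite{ABRR}. Since $\min\{1,s\}\le s^p$, we have $D_t\le\kappa^p\sqrt{\mathcal V_p(\rho_0)}\,e^{-p\gamma t/\sigma_{\max}(B)}$, so the decay rate of \eqref{eq:old} is retained. Under Assumption~\ref{as:density} we have $\rho_0(\N{\PE x}\le s)=O(s)$, and hence always $D_t=O(e^{-\gamma t/(2\sigma_{\max}(B))})$.

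The quantity $h_\beta(\rho_0)$ tends to zero exactly when $\rho_0$ has full support. If $\rho_0\ge c\,\varsigma$, the choice $r=\beta^{-1/2}$ gives $h_\beta=O(\sqrt{\log(\beta+1)/\beta})$. So (a) contains \eqref{eq:old}, up to constants.

\paragraph{Discussion of the main results.}
In case (b), $\Delta_\beta=O(\beta^{-(1+\alpha)/2})$ for an $\alpha$-H\"older density, and $\Delta_\beta=o(\beta^{-1/2})$ for every datum covered by \eqref{eq:old}. The next theorem shows that none of these rates can be improved. In its examples $VB^\top=\Id$, so that $\Pi_\sharp\rho_0=\rho_0$ and $D_t=0$.

\begin{theorem}\label{thm:lower}
Let $d\geq 2$. In each statement below, $c,t_0>0$ are independent of $\beta$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Let $B=V=\Id$ and $\alpha\in(0,1]$. There is a positive $\alpha$-H\"older density, smooth if $\alpha=1$, such that $W_2(\rho_t^\beta,\Pi_\sharp\rho_0)\ge c\,t\,\beta^{-(1+\alpha)/2}$ for $t\le t_0$ and all large $\beta$.
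\item Let $B=V=\Id$ and $0<\eta(\beta)\to0$. There is a positive continuous density such that $\limsup_{\beta\to\infty}\sqrt\beta\,W_2(\rho_{t_0}^\beta,\Pi_\sharp\rho_0)/\eta(\beta)=\infty$.
\item Let $V=B^{-1}=\diag(1,\dots,1,2)$. For each large $\beta$ there is a smooth density $f_0\ge\frac12$, depending on $\beta$, such that $W_2(\rho_{t_0}^\beta,\Pi_\sharp\rho_0)\ge c\sqrt{\log\beta/\beta}$.
\end{enumerate}
\end{theorem}

By (iii), the logarithm in \eqref{eq:old} is needed if the constants may depend on $f_0$ only through its minimum. The dependence on $\sup f_0$ in Theorem~\ref{thm:main}(b) is therefore unavoidable.

\paragraph{Long-time behavior.}
It remains to decide whether the growth in $t$ is real. Let $F$ be the top eigenspace of $V$.

\begin{theorem}\label{thm:escape}
For every $d\ge2$ there are $b,\eps\in(0,\frac1{100}]$, a smooth positive density $f_0$, and constants $C,\beta_0$ such that the following holds. For
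\[
B=\diag(1,\dots,1,b),\qquad V=\diag(1,\dots,1,1+\eps),
\]
and every $\beta\ge\beta_0$, the solution of \eqref{eq:mf} with $\rho_0=f_0\varsigma$ satisfies
\[
W_2\big(\rho_t^\beta,\tfrac12(\delta_{e_d}+\delta_{-e_d})\big)\le C\sqrt\beta\,e^{-\eps t/4}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

These data satisfy all hypotheses of \eqref{eq:old}, with $E=e_d^\perp$ and $F=\R e_d$. The measure $\Pi_\sharp\rho_0$ lives on the equator, at distance $\sqrt2$ from the poles. Hence there are $c',C'>0$ such that
\[
W_2(\rho^\beta_{c'\log\beta},\Pi_\sharp\rho_0)\to0\quad(\beta\to\infty),\qquad
W_2(\rho^\beta_t,\Pi_\sharp\rho_0)\ge1\quad\text{for }t\ge C'\log\beta .
\]
In particular, $e^{Ct}$ in Theorem~\ref{thm:main} cannot be replaced by a subexponential function.

Conjecture~1 of \cite{ABRR} asks for an invertible $B$ and a $V\ne\Id$, with $VB^\top$ symmetric, such that $\rho_t^\beta$ converges to a measure on $F$ or on the eigenspace of an eigenvalue of $V$ of largest modulus. It does not specify $\rho_0$ and $\beta$, and degenerate choices such as $V=0$ satisfy it. Theorem~\ref{thm:escape} proves it in a case with two distinct phases, $E\perp F$, for one fixed smooth datum and all large $\beta$.

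\section{Related work}\label{sec:related}

\paragraph{Mathematical analysis of transformers.}
The model goes back to \cite{SABP,GLPR}. Convergence of \eqref{eq:mf} to \eqref{eq:zero} was proved in \cite{BPA} for positive Lipschitz densities, without a rate, and there the joint limit requires $\beta_n$ to grow slowly enough. The closest work is \cite{ABRR}, which identified $\Pi_\sharp\rho_0$ and gave the only previous rate that we know. We keep its splitting of the error into a temperature term and a relaxation term. The reduction of \eqref{eq:zero} to a linear equation, and the use of von Mises--Fisher moments, come from \cite{BPA}.

For a \emph{fixed} smooth density, the correction of order $1/\beta$ to the attention output is known \cite{SABP,BPA,BCLPR}. The difficulty is to keep this order along the evolution, where the correction can act as a backward heat equation. For Gaussian attention on $\R^d$, whose zero-temperature drift vanishes, \cite{GS} studies joint limits in $n$ and $\beta$ on longer time scales. The role of the spectrum of $V$ for finitely many tokens is analyzed in \cite{Alt,KY}.

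\paragraph{Interacting particle systems.}
The proof of \eqref{eq:old} uses the quantitative Laplace principle from consensus-based optimization \cite{FKR}, together with the Gaussian form of the attention kernel, which links \eqref{eq:particles} to polarized consensus dynamics \cite{BRW}. Lemma~\ref{lem:laplace} below is a variant of that principle which tolerates perturbations in $W_\infty$. It lets us work with the explicit measure $\rho_t$, so that Theorem~\ref{thm:main} requires no estimate on the density of $\rho_t^\beta$.

\section{Proof details for the main results}\label{sec:proofs}

Theorem~\ref{thm:main} rests on two estimates for single trajectories. Proposition~\ref{prop:flows} compares $\Phi^\beta_t$ with $\Phi_t$, and Lemma~\ref{lem:relax} compares $\Phi_t$ with $\Pi$. Throughout, we put
\[
L=1+2\sigma_{\max}(V)\big(1+\sigma_{\max}(B)/\sigma_{\min}(B)\big).
\]
This is a Lipschitz constant for $v_\infty$, because $\N{\proj x-\proj z}\le2\N{x-z}$ on $\Sp$ and
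\begin{equation}\label{eq:normalize}
\Big\|\frac{p}{\N p}-\frac{q}{\N q}\Big\|\le\frac{2\N{p-q}}{\N q}\qquad(p,q\ne0).
\end{equation}
Thus $\Phi_t$ and $\Phi_{-t}$ are $e^{Lt}$-Lipschitz.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coupling $(\Phi^\beta_t,\Pi)_\sharp\rho_0$ gives
\[
W_2(\rho_t^\beta,\Pi_\sharp\rho_0)\le\sup_x\N{\Phi_t^\beta(x)-\Phi_t(x)}+\N{\Phi_t-\Pi}_{L^2(\rho_0)} .
\]
Proposition~\ref{prop:flows} bounds the first term by $\Delta_\beta(e^{Ct}-1)$, and Lemma~\ref{lem:relax} bounds the second by $2D_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Proposition~\ref{prop:flows}, applied to $\rho_0^n$, yields
\[
W_2(\rho_t^{\beta_n,n},\rho_t)\le h_{\beta_n}(\rho_0^n)(e^{Ct}-1)+e^{Lt}W_2(\rho_0^n,\rho_0).
\]
Fix $r>0$ and cover $\Sp$ by finitely many open caps of radius $r/2$. Each $\mathcal B_r(z)$ contains one of them, so $\liminf_n\inf_z\rho_0^n(\mathcal B_r(z))>0$ by weak convergence and full support. Hence $\limsup_nh_{\beta_n}(\rho_0^n)\le r$, and $r$ was arbitrary.
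\end{proof}

\subsection{Quantitative comparison of the flows $\Phi_t^\beta$ and $\Phi_t$}

For $a>0$, $z\in\Sp$, and a measure $\mu$ on $\Sp$, define
\[
Z_\mu(a,z)=\int e^{-a\N{y-z}^2/2}\de\mu(y),\qquad
\de\nu_\mu^{a,z}(y)=\frac{e^{-a\N{y-z}^2/2}}{Z_\mu(a,z)}\de\mu(y).
\]
Let $m_\mu(a,z)$ and $\Sigma_\mu(a,z)$ be the mean and the covariance of $\nu_\mu^{a,z}$. Since $\N{y-z}^2=2-2\ip yz$,
\begin{equation}\label{eq:gauss}
v_\beta[\mu](x)=\proj xV\,m_\mu\big(\beta\N{B^\top x},\,y^*(x)\big).
\end{equation}
In the next two lemmas $\mu$ and $\varrho$ are probability measures. The point is that $\mu$ needs no regularity and that the coefficient of $\delta$ does not depend on $a$. The proofs of this subsection are in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:laplace}
If $W_\infty(\mu,\varrho)\le\delta$, then
\[
\N{m_\mu(a,z)-z}^2\le\int\N{y-z}^2\de\nu^{a,z}_\mu(y)\le5\delta^2+\frac4a\log\frac{Z_\varrho(a/4,z)}{Z_\varrho(2a,z)} .
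\]
\end{lemma}

\begin{lemma}\label{lem:refined}
Let $\varrho=e^g\varsigma$, where $|g(y)-g(z)|\le\eta(1+\sqrt a\N{y-z})$ for all $y\in\Sp$ and some $\eta\le\Lambda$. Let $W_\infty(\mu,\varrho)\le\delta$. Then, with $C=C(d,\Lambda)$,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\N{m_\varrho(a,z)-z}\le C(\eta a^{-1/2}+a^{-1})$ and $\N{a\Sigma_\varrho(a,z)-\proj z}\le C(\eta+a^{-1})$;
\item $\N{m_\mu(a,z')-m_\varrho(a,z)}\le C\delta$ whenever $\N{z'-z}\le\delta\le a^{-1/2}$;
\item $\N{m_\mu(a,z)-z}\le C(\delta+\eta a^{-1/2}+a^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:flows}
Let $B$ be invertible and $V$ arbitrary. In either case (a) or (b) of Theorem~\ref{thm:main},
\[
W_\infty(\rho_t^\beta,\rho_t)\le\sup_{x\in\Sp}\N{\Phi_t^\beta(x)-\Phi_t(x)}\le\Delta_\beta(e^{Ct}-1)\qquad\text{for all }t\ge0 .
\]
\end{proposition}

\subsection{Convergence of the flow $\Phi_t$ to $\Pi$}

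\begin{lemma}\label{lem:relax}
Under Assumption~\ref{as:weights}, every $x\in\Sp\setminus\ker\PE$ satisfies
\[
\N{\Phi_t(x)-\Pi(x)}\le2\min\Big\{1,\ \kappa e^{-\gamma t/\sigma_{\max}(B)}\frac{\N{x-\PE x}}{\N{\PE x}}\Big\}.
\]
\end{lemma}

\begin{proof}
The curve $X(s)=e^{sA}x/\N{e^{sA}x}$ solves $X'=\proj XAX$. So $\Phi_t(x)=X(s(t))$, where $s(0)=0$ and $\dot s=1/\N{B^\top X(s)}\ge1/\sigma_{\max}(B)$. Apply \eqref{eq:normalize} to $p=e^{s(A-\lambda_1\Id)}x$ and $q=\PE x$, for which $p-q=(e^{s(A-\lambda_1\Id)}-\PE)(x-\PE x)$.
\end{proof}

\subsection{The mechanism behind Theorem~\ref{thm:escape}}

We describe the idea here and give the proof in Appendix~\ref{app:escape}. Most of the initial mass lies in two thin rings at latitudes $\pm R$. As long as the rings attend to the light band between them, they move towards the equator $E$. A ring that attends to itself follows $\dot x\approx\proj xVx$ instead, and moves slowly towards its pole.

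The switch happens when $R$ is of order $\beta^{-1/2}$. The tokens of the band then attend to the nearer ring, and they are expelled from the equator at a rate of order $b\beta R^2$. If $\eps\ll b$, the mass deep inside the band stays far below $e^{-\beta R^2/2}$ while $R$ grows. The band therefore never regains the attention of the rings.

\section{Concluding remarks}\label{sec:conclusion}

The error of the zero-temperature approximation is governed by the oscillation of the initial density at the scale $\beta^{-1/2}$ of the attention kernel. For positive continuous densities the approximation lasts for a time of order $\log\beta$, and in general no longer, even for smooth data.

\paragraph{Extensions and limitations.}
Our optimality statements concern the worst case over weights and data. We do not identify the best constant in $e^{Ct}$, and for particular weights the tokens may stay near $E$ much longer. The datum of Theorem~\ref{thm:escape} is symmetric and specially designed, so the terminal phase for generic data remains open. Singular matrices $B$, several heads, and feed-forward layers are not covered.

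\appendix

\section{Proof details for the main result, Theorem~\ref{thm:main}}\label{app:upper}

\subsection{Laplace principles under perturbations in $W_\infty$}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Jensen's inequality gives the first bound, and also
\[
\frac a4\int\N{y-z}^2\de\nu_\mu^{a,z}\le\log\int e^{a\N{y-z}^2/4}\de\nu_\mu^{a,z}=\log\frac{Z_\mu(a/2,z)}{Z_\mu(a,z)} .
\]
If $\N{y-y'}\le\delta$, then $\frac12\N{y'-z}^2-\delta^2\le\N{y-z}^2\le2\N{y'-z}^2+2\delta^2$. Integrating against an optimal coupling, we get $Z_\mu(a/2,z)\le e^{a\delta^2/4}Z_\varrho(a/4,z)$ and $Z_\mu(a,z)\ge e^{-a\delta^2}Z_\varrho(2a,z)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refined}]
Since $\varsigma(\mathcal B_r(z))\asymp r^{d-1}$ for $r\le2$, we have
\begin{equation}\label{eq:Z}
Z_\varsigma(a,z)\asymp(1+a)^{-(d-1)/2}
\end{equation}
with constants depending on $d$. Let $Y'$ have the von Mises--Fisher law $\nu_\varsigma^{a,z}$, and set $\xi=\sqrt a\N{Y'-z}$. By \eqref{eq:Z}, $\E e^{\xi^2/4}=Z_\varsigma(a/2,z)/Z_\varsigma(a,z)\le C$.

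For a random variable $H$, write $\E_H[\,\cdot\,]=\E[\,\cdot\,e^H]/\E e^H$. Suppose that $|H_0|,|H_1|\le(\Lambda+2)(1+\xi)$, that $|H_1-H_0|\le\eta'(1+\xi)$, and that $|X|\le(1+\xi)^2$. We claim that
\begin{equation}\label{eq:perturb}
|\E_{H_1}X-\E_{H_0}X|\le C\eta' .
\end{equation}
Indeed, let $H_s=(1-s)H_0+sH_1$. The derivative of $\E_{H_s}X$ in $s$ is the covariance of $X$ and $H_1-H_0$ under $\E_{H_s}$. It is at most $C\eta'$ in modulus, because
\[
\E_{H_s}(1+\xi)^3\le e^{(\Lambda+2)(1+\E\xi)}\,\E\big[(1+\xi)^3e^{(\Lambda+2)(1+\xi)}\big]\le C .
\]

(i) By symmetry about the axis $z$, $\E Y'=(1-\E\xi^2/(2a))z$. Integrating the spherical Laplacian of $e^{a\ip yz}$ over $\Sp$ gives $a\E\N{\proj zY'}^2=(d-1)\E\ip{Y'}z$. Using the symmetry again,
\[
a\E(Y'-z)(Y'-z)^\top=\E\ip{Y'}z\,\proj z+\frac{\E\xi^4}{4a}zz^\top=\proj z+O(a^{-1}).
\]
Now apply \eqref{eq:perturb} with $H_0=0$ and $H_1=g(Y')-g(z)$ to the entries of $\sqrt a(Y'-z)$ and of $a(Y'-z)(Y'-z)^\top$. This gives the first bound. It also gives the second, since $a\N{m_\varrho(a,z)-z}^2\le C(\eta+a^{-1})$.

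(ii) Given $Y'$, draw $Y$ from the conditional law in an optimal coupling of $\mu$ and $\varrho$, so that $\N{Y-Y'}\le\delta$. Put
\[
H_0=g(Y')-g(z),\qquad H_1=H_0-\tfrac a2\big(\N{Y-z'}^2-\N{Y'-z}^2\big).
\]
Then $m_\varrho(a,z)=\E_{H_0}Y'$ and $m_\mu(a,z')=\E_{H_1}Y$. Moreover, $|H_1-H_0|\le2\sqrt a\,\delta(1+\xi)$ because $\sqrt a\,\delta\le1$. Applying \eqref{eq:perturb} to $\sqrt a(Y'-z)$ gives $\N{\E_{H_1}Y'-\E_{H_0}Y'}\le C\delta$, which proves (ii).

(iii) For $\delta\le a^{-1/2}$, combine (i) and (ii). For $\delta>a^{-1/2}$, note that the hypothesis on $g$ and Young's inequality give
\[
Z_\varrho(a/4,z)\le Ce^{g(z)}Z_\varsigma(a/8,z),\qquad Z_\varrho(2a,z)\ge C^{-1}e^{g(z)}Z_\varsigma(4a,z).
\]
By \eqref{eq:Z} and Lemma~\ref{lem:laplace}, $\N{m_\mu(a,z)-z}^2\le5\delta^2+C/a\le C\delta^2$.
\end{proof}

\subsection{Stability estimate for the flows}

\begin{proof}[Proof of Proposition~\ref{prop:flows}]
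Let $\delta(t)=\sup_x\N{\Phi^\beta_t(x)-\Phi_t(x)}$. The coupling $(\Phi^\beta_t,\Phi_t)_\sharp\rho_0$ shows that $W_\infty(\rho_t^\beta,\rho_t)\le\delta(t)$. We claim that, for all $z\in\Sp$ and $a\ge\beta\sigma_{\min}(B)$,
\begin{equation}\label{eq:claim}
\N{m_{\rho_t^\beta}(a,z)-z}\le C\big(\delta(t)+e^{2Lt}\Delta_\beta\big).
\end{equation}

In case (a), fix $r>0$. The cap $\mathcal B_{re^{Lt}}(z)$ contains $\Phi_t(\mathcal B_r(\Phi_{-t}z))$, so
\[
Z_{\rho_t}(2a,z)\ge\exp(-ar^2e^{2Lt})\inf_y\rho_0(\mathcal B_r(y)).
\]
Also $Z_{\rho_t}(a/4,z)\le1$. Lemma~\ref{lem:laplace} with $\varrho=\rho_t$ gives \eqref{eq:claim} after taking the infimum over $r$.

In case (b), $\rho_t=e^{g_t}\varsigma$ with
\[
g_t(y)=\log f_0(\Phi_{-t}y)-\int_0^t(\dv v_\infty)(\Phi_{-s}y)\de s .
\]
As $\dv v_\infty$ is Lipschitz, $|g_t(y)-g_t(z)|\le\omega(e^{Lt}\N{y-z})+Ce^{Lt}\N{y-z}$. We have $\omega\le\Omega$, and subdividing a geodesic shows that $\omega(sr)\le(1+2s)\omega(r)$. So $\rho_t$ satisfies the hypothesis of Lemma~\ref{lem:refined} with
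\[
\eta=\min\big\{\Omega,\,Ce^{Lt}\omega(\beta^{-1/2})\big\}+Ce^{Lt}\beta^{-1/2}.
\]
If $e^{Lt}\le\sqrt\beta$, then $\eta\le\Omega+C$, and Lemma~\ref{lem:refined}(iii) gives \eqref{eq:claim}. Otherwise $e^{2Lt}\Delta_\beta\ge1$, and \eqref{eq:claim} is trivial.

By \eqref{eq:gauss}, \eqref{eq:claim}, and the Lipschitz bound for $v_\infty$, there is $C'\ge2L$ with
\[
\delta(t)\le C'\int_0^t\big(\delta(s)+e^{2Ls}\Delta_\beta\big)\de s .
\]
Gr\"onwall's lemma yields $\delta(t)\le C'te^{C't}\Delta_\beta\le(e^{2C't}-1)\Delta_\beta$.
\end{proof}

\section{Proof details for the lower bounds, Theorem~\ref{thm:lower}}\label{app:lower}

\begin{lemma}\label{lem:lower}
Let $B=V=\Id$, $\frac12\le f_0\le\frac32$, and $\beta\ge1$. Put $v_0=v_\beta[\rho_0]$, and let $\Delta_\beta$ be as in Theorem~\ref{thm:main}(b). If $\N{v_0}_{L^2(\rho_0)}\ge c_0\Delta_\beta$, then
\[
W_2(\rho^\beta_t,\rho_0)\ge c\,t\,\N{v_0}_{L^2(\rho_0)}\qquad\text{for }t\le t_0,
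\]
where $c,t_0>0$ depend only on $d$ and $c_0$.
\end{lemma}

\begin{proof}
Here $\Phi_t$ is the identity. Lemma~\ref{lem:refined} applies to $\rho_0$ at every $z$, with $a=\beta$ and $\eta=2\omega(\beta^{-1/2})$. Part (i) gives $\N{v_0}_\infty\le C\Delta_\beta$. For small $t$, Proposition~\ref{prop:flows} gives $\N{\Phi^\beta_t(x)-x}\le Ct\Delta_\beta\le\beta^{-1/2}$. By part (ii), both $v_0(\Phi_t^\beta x)$ and $v_\beta[\rho^\beta_t](\Phi_t^\beta x)$ therefore lie within $Ct\Delta_\beta$ of $v_0(x)$.

The field $v_0$ is the spherical gradient of $\varphi(x)=\beta^{-1}\log\int e^{\beta\ip xy}\de\rho_0(y)$. Hence, for $t\le t_0$,
\[
\frac{\mathrm d}{\mathrm dt}\int\varphi\de\rho_t^\beta=\int\ip{v_0}{v_\beta[\rho_t^\beta]}\circ\Phi^\beta_t\de\rho_0\ge\N{v_0}^2_{L^2(\rho_0)}-Ct\Delta_\beta^2\ge\tfrac12\N{v_0}^2_{L^2(\rho_0)} .
\]
The Lipschitz constant of $\varphi$ is at most $C\Delta_\beta\le Cc_0^{-1}\N{v_0}_{L^2(\rho_0)}$. Integrate in time and use $W_2\ge W_1$.
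\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\vartheta$ be the polar angle of $(x_1,x_2)$, and put $\chi_j=(x_1^2+x_2^2)\cos(j\vartheta)$ for $j\ge1$. These functions have mean zero, are $Cj$-Lipschitz, and have the same norm in $L^2(\varsigma)$. For $c_j\ge0$ with $\sum c_j\le\frac12$, the density $f_0=1+\sum_jc_j\chi_j$ satisfies
\begin{equation}\label{eq:modulus}
\omega(r)\le C\sum_jc_j\min\{1,jr\}.
\end{equation}
Let $\mathcal Sf(x)=\int f\de\nu_\varsigma^{\beta,x}$. For $B=V=\Id$ we have $v_0=\beta^{-1}\nabla\log\mathcal Sf_0$ and $\frac12\le\mathcal Sf_0\le\frac32$. The operator $\mathcal S$ commutes with rotations, so Parseval's identity in $\vartheta$ gives
\[
\N{\nabla\mathcal Sf_0}_{L^2(\varsigma)}\ge\N{\partial_\vartheta\mathcal Sf_0}_{L^2(\varsigma)}\ge jc_j\N{\mathcal S\chi_j}_{L^2(\varsigma)}\qquad\text{for each }j .
\]
Furthermore, $\N{\mathcal S\chi_j-\chi_j}_\infty\le Cj\beta^{-1/2}$. So there is $c_*=c_*(d)\in(0,1)$ such that
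\begin{equation}\label{eq:v0}
\N{v_0}_{L^2(\rho_0)}\ge c\,jc_j/\beta\qquad\text{whenever }j\le c_*\sqrt\beta .
\end{equation}

(i) For $\alpha=1$, take $f_0=1+\frac12\chi_2=1+\frac12(x_1^2-x_2^2)$ and use $j=2$. For $\alpha<1$, take $c_j=c\,j^{-\alpha}$ if $j$ is a power of two and $c_j=0$ otherwise, and use the largest power of two allowed in \eqref{eq:v0}. In both cases \eqref{eq:modulus} gives $\Delta_\beta\le C\beta^{-(1+\alpha)/2}$, and \eqref{eq:v0} gives $\N{v_0}_{L^2(\rho_0)}\ge c\beta^{-(1+\alpha)/2}$. Apply Lemma~\ref{lem:lower}.

(ii) Starting from $j_0=1$, choose integers $j_i\ge4^ij_{i-1}$, $i\ge1$, so large that $\beta_i=(j_i/c_*)^2$ satisfies $\eta(\beta_i)\le4^{-i}/i$. Take $c_{j_i}=4^{-i}$ for $i\ge1$, and all other coefficients zero. At $\beta=\beta_i$ we get $\Delta_\beta\le C4^{-i}\beta^{-1/2}$ and $\N{v_0}_{L^2(\rho_0)}\ge c4^{-i}\beta^{-1/2}$. Apply Lemma~\ref{lem:lower}.

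(iii) Put $s=\sqrt{\log\beta/\beta}$ and $\rho_0=\frac12\varsigma+\frac12\delta_{x(0)}$, where $x_d(0)=s/10$. Let $x(t)$ be the position of the atom. Since $\Phi_t$ is the identity and $h_\beta(\rho_0)\le Cs$, Proposition~\ref{prop:flows} provides $t_0$ such that no point moves farther than $\delta=s/20$ up to time $t_0$.

For $t\le t_0$, let $z=y^*(x(t))$ and $a=\beta\N{Bx(t)}\in[\beta/2,\beta]$. We have $\N{x(t)-z}\le x_d(t)\le3s/20$, so the atom contributes at least $\frac12\beta^{-1/80}$ to $Z_{\rho_t^\beta}(a,z)$. The rest contributes at most $e^{a\delta^2/2}Z_\varsigma(a/2,z)\le C\beta^{1/800-1/2}$, and so has mass $o(1)$ under the tilted measure. By Lemma~\ref{lem:laplace} and \eqref{eq:Z}, that measure has second moment at most $Cs^2$ about $z$. The Cauchy--Schwarz inequality now gives $m_{\rho_t^\beta}(a,z)=x(t)+o(s)$, whence
\[
\dot x_d=x_d(1-x_d^2)+o(s)\ge s/25 .
\]
The open cap around $x(t_0)$ of radius $\N{x(t_0)-x(0)}$ has $\rho_0$-mass $o(1)$. Therefore $W_2(\rho^\beta_{t_0},\rho_0)\ge t_0s/50$. Finally, mollify the atom and use continuous dependence on the datum at fixed $\beta$.
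\end{proof}

\section{Proof details for the long-time behavior, Theorem~\ref{thm:escape}}\label{app:escape}

\subsection{The datum and the equation for the latitude}

We fix four parameters in this order: $b\le\frac1{100}$ small, $\ell$ large, $w_0$ small, and $\beta$ large. Each may depend on $d$ and on the earlier ones. We set
\[
\eps=e^{-3b\ell},\qquad\gamma=1-(1+\eps)b .
\]
Unless stated otherwise, constants $c,C>0$ depend only on $d$ and $b$.

Write $x=(\cos\theta\,\mathbf n,\sin\theta)$ with $\mathbf n\in\mathbb S^{d-2}$. Under \eqref{eq:zero}, the latitude $\theta$ has velocity $u_\infty(\theta)=-\gamma\sin\theta/\sqrt{1+b^2\tan^2\theta}$. The smooth odd function
\[
\psi(\theta)=\theta\exp\int_0^\theta\Big(\frac{\sqrt{1+b^2\tan^2s}}{\sin s}-\frac1s\Big)\de s
\]
linearizes this equation, since $\psi'u_\infty=-\gamma\psi$. For small $b$ we have $\frac12\le\psi'\le2$, $|\psi''|\le1$, and $u_\infty'\le-0.9$ on $[-2b,2b]$.

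Choose a smooth positive density $f_0$, depending only on $|\theta|$, such that the law $\mu_0$ of $|\theta|$ has the following two properties.
\begin{itemize}[itemsep=0pt]
\item The intervals $[0,b]$, $[b,b+w_0]$, and $[b+w_0,\frac\pi2]$ have masses $e^{-\ell}$, $1-2e^{-\ell}$, and $e^{-\ell}$.
\item On $[0,b]$, the density of $\mu_0$ is proportional to $\psi'$.
\end{itemize}
Neither $f_0$ nor the weights depend on $\beta$.

By uniqueness, $\rho_t^\beta$ keeps the symmetries of $\rho_0$, and tokens move along meridians. Let $\mu_t$ be the law of $|\theta|$ under $\rho^\beta_t$. Let $R(t)$ and $R(t)+w(t)$ be the latitudes of the trajectories that start at $b$ and $b+w_0$, and put $r=\sqrt\beta R$. Trajectories do not cross, so the mass $\mu_t([0,\theta(t)])$ is constant along each of them. In particular $\mu_t([0,R])=e^{-\ell}$.

Let $G(s)$ be the average of $e^{s\mathbf n_1}$ over $\mathbb S^{d-2}$, and let $\tau=G'/G$. Averaging \eqref{eq:mf} over the symmetries gives, for $\theta,\phi\in[0,\frac\pi2]$,
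\[
\dot\theta=u(\theta)=\int U(\theta,\phi)\de\nu_\theta(\phi),\qquad \de\nu_\theta(\phi)=\frac{\K(\theta,\phi)\de\mu_t(\phi)}{\int\K(\theta,\cdot)\de\mu_t},
\]
where we suppress the dependence on $t$, and
\begin{align*}
\K(\theta,\phi)&=G(\beta\cos\theta\cos\phi)\cosh(\beta b\sin\theta\sin\phi),\\
U(\theta,\phi)&=(1+\eps)\cos\theta\sin\phi\,\tanh(\beta b\sin\theta\sin\phi)-\sin\theta\cos\phi\;\tau(\beta\cos\theta\cos\phi).
\end{align*}
The numbers $\tau(s)$ and $\tau'(s)$ are the mean and the variance of $\mathbf n_1$ under the law proportional to $e^{s\mathbf n_1}$. Under this law $\E(1-\mathbf n_1)^2\le Cs^{-2}$. For $d\ge3$ this follows from \eqref{eq:Z} on $\mathbb S^{d-2}$, and for $d=2$ it is immediate. Thus $0\le\tau\le\min\{1,s\}$, $1-\tau\le C/s$, and $0\le\tau'\le\min\{1,Cs^{-2}\}$. Consequently,
\begin{equation}\label{eq:basic}
1\le\K\le e^\beta,\qquad U(\theta,\phi)\ge-\theta,\qquad0\le\partial_\phi U\le C .
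\end{equation}
Finally, let $x^\perp=(-\sin\theta\,\mathbf n,\cos\theta)$, $a=\beta\N{Bx}$, and $z=y^*(x)$. With $m=m_{\rho^\beta_t}(a,z)$ and $\Sigma=\Sigma_{\rho^\beta_t}(a,z)$, we have $u=\ip{Vx^\perp}m$ and $u_\infty=\ip{Vx^\perp}z$. Differentiation in $\theta$ gives
\begin{equation}\label{eq:uprime}
u'=-\ip{Vx}m+\frac{\ip{Vx^\perp}{a\Sigma Bx^\perp}}{\N{Bx}},\qquad
u_\infty'=-\ip{Vx}z+\frac{\ip{Vx^\perp}{\proj zBx^\perp}}{\N{Bx}} .
\end{equation}

\subsection{Contraction to the scale $\beta^{-1/2}$}

\begin{lemma}\label{lem:stage1}
There is $t_1\le\log\beta$ at which $r^2=2.5\ell$, $w\le Cw_0R$, and $\mu_{t_1}([0,sR])\le Cs$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Define $J$ by $J(0)=0$ and $\dot J=\sup_{[0,R+w]}|u'-u_\infty'|$. We work on the maximal time interval on which $J\le1$, $r^2\ge2.5\ell$, and $R+w\le2b$.

Since $u(0)=u_\infty(0)=0$, the velocity in the coordinate $\psi$ has derivative
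\[
-\gamma+(u-u_\infty)'+\frac{\psi''}{\psi'}(u-u_\infty)\in[-\gamma-2\dot J,-\gamma+2\dot J]\qquad\text{on }[0,R+w].
\]
In this coordinate, the flow therefore has derivative between $e^{-\gamma t-2J}$ and $e^{-\gamma t+2J}$. This gives $w\le Cw_0R\le R/100$. It also shows that the density of $\psi_\sharp\mu_t$ on $[0,\psi(R)]$ varies by a factor of at most $e^{4J}$, and so $\mu_t([0,sR])\le Cs$. In terms of the density $f$ of $\rho_t^\beta$, for all $y,y'$ in the band $\mathcal A=\{|\theta|\le R\}$,
\begin{equation}\label{eq:flat}
|\log f(y)-\log f(y')|\le4J+C\N{y-y'},\qquad f(y)\ge ce^{-\ell}/R .
\end{equation}

Fix $x$ with latitude in $[0,R+w]$. Then $z=y^*(x)$ has latitude at most $1.02\,bR$, and $0.99\beta\le a\le\beta$. Let $\varrho$ have density $f$ on $\mathcal A$ and the constant density $f(z)$ elsewhere. After normalization, it satisfies the hypothesis of Lemma~\ref{lem:refined} with $\eta=4J+C\beta^{-1/2}\le5$.

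We next compare $\varrho$ with $\rho_t^\beta$. Outside $\mathcal A$, the quantity $\xi=\sqrt a\N{y-z}$ satisfies $\xi^2\ge0.95r^2$, and hence
\[
(1+\xi^2)e^{-\xi^2/2}\le Ce^{-0.45r^2}e^{-\xi^2/50}.
\]
The average of $e^{-\xi^2/50}$ over $\Sp$ is at most $C\beta^{-(d-1)/2}$. Its average over any sphere of constant latitude $\phi$ is at most $C\beta^{-(d-2)/2}$. For $|\phi|\le1$ this follows from \eqref{eq:Z} on $\mathbb S^{d-2}$ (it is trivial if $d=2$), and for $|\phi|>1$ from $\xi^2\ge c\beta$. Since $\rho_t^\beta$ is a mixture of uniform measures on such spheres, the same bound holds for its integral against $\rho^\beta_t$. On the other hand, by \eqref{eq:flat},
\[
Z_\varrho(a,z)\ge cf(z)\beta^{-(d-1)/2}\ge ce^{-\ell}r^{-1}\beta^{-(d-2)/2}.
\]
Altogether,
\[
\frac1{Z_\varrho(a,z)}\int_{\Sp\setminus\mathcal A}(1+\xi^2)e^{-\xi^2/2}\de(\rho_t^\beta+\varrho)\le Cre^{\ell-0.45r^2}\le Ce^{\ell-0.44r^2}.
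\]
The right side is at most $Ce^{-\ell/10}$, which is small. So replacing $\varrho$ by $\rho_t^\beta$ changes $\sqrt a(m-z)$ and $a\Sigma$ by at most $Ce^{\ell-0.44r^2}$. Now use Lemma~\ref{lem:refined}(i) and $\N{Bx^\perp}\le3b$ in \eqref{eq:uprime} to obtain
\begin{equation}\label{eq:J}
\dot J\le C_d\,bJ+C\beta^{-1/2}+Ce^{\ell-0.44r^2},
\end{equation}
where $C_d$ depends on $d$ alone. We choose $b$ with $C_db\le1/20$.

Then $\dot J\le0.1$, so $u(\theta)\le-\theta/2$ on $[0,R+w]$. Hence $R+w$ decreases, and the time interval has length at most $\log\beta$. Moreover, $r(s)^2\ge2.5\ell\,e^{t-s}\ge2.5\ell(1+t-s)$ for $s\le t$. Integrating \eqref{eq:J},
\[
J(t)\le C\int_0^te^{(t-s)/20}\big(\beta^{-1/2}+e^{-\ell/10-1.1\ell(t-s)}\big)\de s\le C\beta^{-0.45}+Ce^{-\ell/10}<1 .
\]
The interval can therefore end only because $r^2$ reaches $2.5\ell$.
\end{proof}

\subsection{Estimates for a thin ring}

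Call a time \emph{regular} if $R\le\frac12$, $r^2\ge\ell$, and $\beta Rw\le e^{-\ell}$.

\begin{lemma}\label{lem:ring}
At regular times, $U(R,R)\le1.5\eps R$, and the following hold for $\theta\in[0,R+w]$:
\begin{align}
&\de\nu_\theta(\phi)\le2e^{\beta(R^2-\phi^2)/2}\de\mu_t(\phi)\quad\text{on }[0,R],\label{eq:E1}\\
&\int(\phi-R)_+^k\de\nu_\theta\le Ce^{-\ell}(\beta R)^{-k}\quad\text{for }k=1,2,\label{eq:E2}\\
&\dot R\le2\eps R-\int_{[0,R]}\big(U(R,R)-U(R,\phi)\big)\de\nu_R(\phi)\le2\eps R,\label{eq:E3}\\
&\dot R\ge\eps R/2\quad\text{if }r^2\ge1.6\ell\text{ and }\nu_R([0,R])\le\eps/10,\label{eq:E4}\\
&\dot w\le\Big(-\frac12+6\beta\sup_{\theta\in[R,R+w]}\int(\phi-R)^2\de\nu_\theta\Big)w.\label{eq:E5}
\end{align}
\end{lemma}

\begin{proof}
We have $\partial_\phi\log\K\ge-\beta\phi$ and $\partial_\phi\log\K\le\beta b$ everywhere. For $\phi\in[R,1]$ we have $\theta\le\min\{2\phi,0.6\}$ and $\tau\ge0.99$, so that $\partial_\phi\log\K\le\beta(b\sin\theta-0.99\cos\theta\sin\phi)\le-\beta\phi/2$. Integration gives
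\begin{equation}\label{eq:kernel}
\frac{\K(\theta,\phi)}{\K(\theta,R)}\le
\begin{cases}e^{\beta(R^2-\phi^2)/2},&\phi\le R,\\ e^{-\beta R(\phi-R)/4},&\phi\ge R.\end{cases}
\end{equation}
On $[R,R+w]$ the same ratio is at least $e^{-2\beta Rw}$, so $\int\K(\theta,\cdot)\de\mu_t\ge\frac12\K(\theta,R)$. This proves \eqref{eq:E1}. It also proves \eqref{eq:E2}, because $w\le e^{-\ell}/(\beta R)$ and the mass beyond $R+w$ is $e^{-\ell}$.

Next,
\[
U(R,R)=\sin R\cos R\,\big((1+\eps)\tanh(\beta b\sin^2R)-\tau(\beta\cos^2R)\big)\le(\eps+C/\beta)R\le1.5\eps R .
\]
Together with \eqref{eq:basic}, \eqref{eq:E2}, and $1/(\beta R)\le R$, this gives \eqref{eq:E3}. If $r^2\ge1.6\ell$, then $\beta\sin^2R\ge1.55\ell$, so
\[
U(R,R)\ge0.84R\,(\eps-4e^{-3.1b\ell})\ge0.8\eps R .
\]
With $p=\nu_R([0,R])$, \eqref{eq:basic} gives $\dot R\ge(1-p)U(R,R)-pR$, and \eqref{eq:E4} follows.

For \eqref{eq:E5}, let $\theta\in[R,R+w]$. Formula \eqref{eq:uprime} involves only the projection $\tilde y$ of the attended point onto the plane spanned by $(\mathbf n,0)$ and $e_d$. Given $\phi$, we have $\tilde y=(\cos\phi\,\zeta,\pm\sin\phi)$. Here $\E(1-\zeta)^2\le C(\beta\cos\theta\cos\phi)^{-2}$, and the sign is negative with probability at most $e^{-2\beta b\sin\theta\sin\phi}$. Since $s^2e^{-2\beta bs\sin\theta}\le C(\beta R)^{-2}$ for all $s\ge0$, it follows that
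\[
S:=\E\N{\tilde y-(\cos R,\sin R)}^2\le2\int(\phi-R)^2\de\nu_\theta+C(\beta R)^{-2}.
\]
By \eqref{eq:uprime}, $u'\le-\cos w+2\sqrt S+2\beta S\le-\cos w+\beta^{-1}+3\beta S$. As $r^2\ge\ell$ is large, \eqref{eq:E5} follows.
\end{proof}

At a regular time with $r^2=1.6\ell$, \eqref{eq:E1} gives $\nu_R([0,R])\le2e^{-\ell/5}\le\eps/10$, and then $\dot R>0$ by \eqref{eq:E4}. Thus
\begin{equation}\label{eq:barrier}
r^2\ge1.6\ell\quad\text{after }t_1\text{, as long as all times are regular.}
\end{equation}

\subsection{Depletion of the band}

We shall show that the following tail bound is reached and then persists:
\begin{equation}\label{eq:H}
\mu_t([0,\theta])\le e^{-\ell/2-\Psi}\quad\text{for }0<\theta\le R,\qquad\text{where }\Psi=16\beta R(R-\theta)+\log^+\frac1{\beta R\theta}.
\end{equation}

\begin{lemma}\label{lem:stage2}
Let $T=e^{2.8b\ell}$. All times in $[t_1,t_1+T]$ are regular, with $\beta Rw\le e^{-\ell}/2$, and \eqref{eq:H} holds at some time $t_2$ in this interval.
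\end{lemma}

\begin{proof}
Note that $\eps T=e^{-0.2b\ell}$ is small. As long as times in $[t_1,t_1+T]$ are regular, \eqref{eq:E3} and \eqref{eq:barrier} give $1.6\ell\le r^2\le2.6\ell$. Then \eqref{eq:E2} and \eqref{eq:E5} give $\dot w\le C\ell w$. Hence $\beta Rw\le C\ell w_0e^{C\ell T}\le e^{-\ell}/2$ by the choice of $w_0$. So regularity persists on the whole interval.

Put $\delta=1/400$, $I=[0,(1-\delta)R]$, and $q=\int_Ie^{\beta(R^2-\phi^2)/2}\de\mu_t$. Call a time \emph{good} if $q\le\delta/4$, and \emph{bad} otherwise.

\emph{Bad times are rare.} Let $\phi\in I$. Since $r$ is bounded independently of $\beta$ and $1-\tau(s)\le C/s$, for large $\beta$ we have
\[
\frac{\K(R,\phi)}{\K(R,R)}\ge\frac12e^{\beta(R^2-\phi^2)/2}e^{-br^2}.
\]
By \eqref{eq:kernel}, the integral of the left side over the complement of $I$ is at most $1+e^{\delta r^2-\ell}\le2$. So $\nu_R(I)\ge ce^{-2.6b\ell}$ at bad times. In addition,
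\[
U(R,R)-U(R,\phi)\ge\cos R\,(\sin R-\sin\phi)\tanh(\beta b\sin^2R)\ge\delta R/2 .
\]
By \eqref{eq:E3}, $\dot R/R\le2\eps-ce^{-2.6b\ell}$ at bad times, and $\dot R/R\le2\eps$ always. But $\log R$ stays in an interval of length less than one. The bad times therefore have measure at most $Ce^{2.6b\ell}\le\delta T/20$.

\emph{At good times the band expands.} Let $s=\theta/R\in(0,1]$ along a trajectory. By \eqref{eq:basic} and \eqref{eq:E3}, $\dot s\ge-2s$ at all times. At good times, \eqref{eq:E1} gives $p:=\nu_\theta(I)\le\delta/2$. Using $u(\theta)\ge(1-p)U(\theta,(1-\delta)R)-p\theta$ and $r^2\ge1.6\ell$, we find
\[
\dot s\ge(1-2\delta)\tanh(b\ell s)-(1+2\eps)s .
\]
The right side is concave, vanishes at $s=0$, and exceeds $\delta/2$ at $s=1-3\delta$. So $\dot s\ge\delta s/2$ at good times if $s\le1-3\delta$.

\emph{Choice of $t_2$.} Let $\Gamma(t_1)=0$, with $\dot\Gamma=\delta/2$ at good times and $\dot\Gamma=-2$ at bad times. Let $t_2$ maximize $\Gamma$ on $[t_1,t_1+T]$. Then $\Gamma(t_2)\ge\Gamma(t_1+T)\ge\delta T/4$. Follow a trajectory with $s(t_2)\le1-4\delta$ backwards in time. As long as $s\le1-3\delta$, we have $s(t)\le s(t_2)e^{\Gamma(t)-\Gamma(t_2)}\le s(t_2)$, so this bound holds back to $t_1$. By Lemma~\ref{lem:stage1},
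\[
\mu_{t_2}([0,sR])\le Cse^{-\delta T/4}\le se^{-43\ell}\le e^{-\ell/2-\Psi}\qquad\text{for }s\le1-4\delta .
\]
For $s\ge1-4\delta$ we have $\Psi\le64\delta r^2\le\ell/2$, and \eqref{eq:H} follows from $\mu_t([0,R])=e^{-\ell}$.
\end{proof}

\subsection{Escape from the equator}

\begin{lemma}\label{lem:stage3}
There is $t_3\le t_2+\eps^{-1}\log\beta$ at which $R=\frac12$ and \eqref{eq:H} holds.
\end{lemma}

\begin{proof}
We work on the maximal interval starting at $t_2$ on which all times are regular and \eqref{eq:H} holds with an extra factor $2$ on the right. The solution has a jointly continuous density, so $\sup_\theta\mu_t([0,\theta])e^\Psi$ is continuous in $t$.

On this interval, the set where $\beta R(R-\phi)\ge s$ has mass at most $2e^{-\ell/2-16s}$ for $s\ge0$. Since $(R^2-\phi^2)/2\le R(R-\phi)$, we deduce from \eqref{eq:E1} and \eqref{eq:E2} that, for $\theta\le R+w$,
\begin{equation}\label{eq:tails}
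\nu_\theta([0,R])\le Ce^{-\ell/2},\qquad\int|\phi-R|^k\de\nu_\theta\le Ce^{-\ell/2}(\beta R)^{-k}\quad(k=1,2).
\end{equation}
Lemma~\ref{lem:ring} and \eqref{eq:barrier} now give $\eps R/2\le\dot R\le2\eps R$ and $\dot w\le-w/4$. So $\beta Rw$ decreases, and the interval has length at most $\eps^{-1}\log\beta$. It remains to prove \eqref{eq:H} without the factor $2$, for then the interval can end only at $R=\frac12$.

Along a trajectory $\theta(t)\le R(t)$, the mass $\mu_t([0,\theta])$ is constant and at most $e^{-\ell}$. It is therefore enough to show that $\Psi$ does not increase along the trajectory while $\Psi\ge\ell/4$. We use the elementary bound
\begin{equation}\label{eq:concave}
U(\theta,R)\ge0.9R\tanh(0.9\,b\beta R\theta)-\theta\qquad\text{for }\theta\le R/2 .
\end{equation}

\emph{Case $\beta R\theta\le1$.} By \eqref{eq:basic}, \eqref{eq:tails}, and \eqref{eq:concave}, $\dot\theta\ge\frac12br^2\theta$. Hence
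\[
\dot\Psi\le32\beta R\dot R-\dot\theta/\theta\le(64\eps-b/2)r^2<0 .
\]

\emph{Case $\beta R\theta\ge1$.} We claim that $U(\theta,R)-U(R,R)\ge\frac b4(R-\theta)$. For $\theta\in[R/2,R]$, this follows from
\[
\partial_\theta U(\theta,R)\le\frac{2br^2}{\cosh^2(br^2/3)}-\cos^2(\tfrac12)+\frac C\beta\le-\frac12 .
\]
For $\theta\in[1/(\beta R),R/2]$, the right side of \eqref{eq:concave} is concave and is at least $bR/2$ at both endpoints, while $U(R,R)\le1.5\eps R$. This proves the claim.

By \eqref{eq:basic} and \eqref{eq:tails}, $|u-U(\cdot,R)|\le Ce^{-\ell/2}/(\beta R)$ on $[0,R]$. Moreover, $\Psi\ge\ell/4$ implies $R-\theta\ge1/(\beta R)$. Thus
\[
\dot\theta-\dot R\ge(b/4-Ce^{-\ell/2})(R-\theta)\ge2\eps(R-\theta),
\]
and $\dot\Psi=16\beta\big(\dot R(R-\theta)-R(\dot\theta-\dot R)\big)\le0$.
\end{proof}

\subsection{Convergence to the poles}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
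By Lemma~\ref{lem:stage3},
\begin{equation}\label{eq:void}
\mu_{t_3}([0,\theta])\le e^{-2\beta}\min\{1,\beta\theta\}\le\theta\qquad\text{for }\theta\le\tfrac14 .
\end{equation}
Let $s(t)$ be the trajectory with $s(t_3)=\frac14$. The mass below it is at most $e^{-2\beta}$ for all $t\ge t_3$. By \eqref{eq:basic}, $p:=\nu_\theta([0,s])\le e^{-\beta}$ for every $\theta$.

Let $\theta\le s$. Concavity of $\tanh$ gives $\sin s\tanh(\beta b\sin\theta\sin s)\ge\sin\theta\tanh(\beta b\sin^2s)$. Using also $\cos s\le\cos\theta$ and $\tau(\beta\cos\theta)\le\beta\cos\theta$, we obtain
\begin{align*}
u(\theta)&\ge(1-p)U(\theta,s)+pU(\theta,0)\\
&\ge\sin\theta\cos\theta\,\Big((1-p)\big((1+\eps)\tanh(\beta b\sin^2s)-1\big)-\beta p\Big).
\end{align*}
For large $\beta$, this is at least $\frac\eps2\sin\theta\cos\theta$ whenever $s\ge\frac15$. Hence $s$ increases for all $t\ge t_3$, and $\frac{\mathrm d}{\mathrm dt}\log\tan\theta\ge\eps/2$ along every trajectory with $0<\theta\le s$. Trajectories above $s$ stay above $s$. So every trajectory satisfies
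\[
\cos^2\theta(t)\le\min\Big\{1,\ \frac{e^{-\eps(t-t_3)}}{\min\{\theta(t_3),1/4\}^2}\Big\}.
\]
Transport each token to the nearer pole. By symmetry, each pole receives mass $\frac12$. With \eqref{eq:void} we get, for $t\ge t_3$,
\[
W_2^2\big(\rho_t^\beta,\tfrac12(\delta_{e_d}+\delta_{-e_d})\big)\le2\int\cos^2\theta\de\mu_t\le Ce^{-\eps(t-t_3)/2}.
\]
For $t\le t_3$ the same bound on $W_2^2$ is trivial once $C\ge4$. Finally, $\eps t_3\le\eps\log\beta+\eps T+\log\beta\le2\log\beta+1$. Taking square roots proves the theorem.
\end{proof}

\end{document}
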